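\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\MD}{\mathsf D}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Optimal rates and ASCLTs]{Optimal rates and almost sure limit theorems\\ for non-smooth functionals of Gaussian fields}
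\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the integral of $\varphi(B_x)$ over a domain of size $t$, where $B$ is a stationary Gaussian field on $\R^d$ and $\varphi$ has no regularity. For integrable covariances we find the optimal rate of normal approximation in quadratic Wasserstein distance. It is $t^{-d/2}$ if $\varphi$ has four Gaussian moments, $t^{-d(p-2)/4}$ up to logarithms if it has $p\in(2,4)$ moments, and an explicit power of $\log t$ if it has only two. We also improve the rate of Maini, Rossi and Zheng throughout their setting. We prove the almost sure central limit theorem (ASCLT) under the hypotheses of the Breuer--Major theorem alone, and for every nonlinear function of Berry's random wave integrated over balls. An example shows that, for oscillating covariances, the CLT does not imply the ASCLT.
\end{abstract}

\maketitle
\tableofcontents

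\section{Introduction}

Consider a centered stationary Gaussian field $\mathbf B=\{B_x\}_{x\in\R^d}$ with continuous paths and covariance function $\cC$, where $\cC(0)=1$. Let $\gamma$ be the standard Gaussian measure and let $N\sim\gamma$. Fix a compact set $D\subset\R^d$ with nonempty interior and a centered function $\varphi=\sum_{q\ge R}a_qH_q\in L^2(\gamma)$, where the $H_q$ are the Hermite polynomials and $a_R\ne0$. The integer $R\geq1$ is the Hermite rank. Put
\[
Y_t=Y_t(\varphi)=\int_{tD}\varphi(B_x)\,dx,\qquad \sigma_t^2=\Var(Y_t),\qquad F_t=Y_t/\sigma_t .
\]
A centered indicator $\varphi$ gives the excursion volume of $\mathbf B$. We ask how fast $F_t$ approaches $N$ in the quadratic Wasserstein distance $W_2$, and when the ASCLT holds, that is, when
\[
\nu_T:=\frac1{\log T}\int_{t_0}^T\boldsymbol\delta_{F_t}\,\frac{dt}t
\]
converges weakly to $\gamma$ almost surely. Maini, Rossi and Zheng \cite[Theorem 1.9]{MRZ} obtained a logarithmic rate and the ASCLT, with no smoothness of $\varphi$, under four conditions. We strengthen both conclusions.

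\medskip\noindent$\bullet$ {\bf Notations.} We always take $t\ge t_0$, with $t_0$ large. We write $a\les b$ for $a\le Cb$, and $a\asymp b$ for $a\les b\les a$. The constants $c,C>0$ may change from line to line. For functions $\psi$ on $\R$, $\|\psi\|_p$ is the $L^p(\gamma)$ norm and $a_q(\psi)$ is the $q$-th Hermite coefficient. Lebesgue measure is $|\cdot|$, and $\mu_q$ is the spectral measure of $\cC^q$.

\subsection{Breuer--Major type CLTs}
If $\cC\in L^R(\R^d)$, the Breuer--Major theorem (\cite{BM83}; see \cite[Theorem 1.1]{MRZ} for this form) states that
\[
t^{-d}\sigma_t^2\longrightarrow\sigma^2:=|D|\sum_{q\ge R}q!a_q^2\int_{\R^d}\cC^q ,
\]
and that $F_t\to N$ in law when $\sigma^2>0$. The rates in \cite{NZ21,NPY19,NNP21} need a derivative of $\varphi$, and those in \cite{NPP11} depend on the decay of $q!a_q^2$. Optimal Berry--Esseen bounds are known for Bernoulli shifts with sufficiently fast decaying dependence coefficients \cite{Jir16}, which is a different kind of hypothesis. The functional Breuer--Major theorem was recently proved for all $\varphi\in L^2(\gamma)$ in \cite{MZ26}.

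ASCLTs on Wiener space go back to \cite{BNT10}. Non-Gaussian limits of Hermite variations are treated in \cite{AN19}, and non-local functionals of smooth fields in \cite{McA26}.

The closest work is \cite{MRZ}. Its Condition 1.6 asks that
\begin{equation}\label{alpha}
1-\cC(x)\ge c|x|^\alpha\quad\text{for $x$ near $0$}.
\end{equation}
Its Condition 1.8 concerns the contraction integrals
\[
h_t(k_1,k_2)=\int_{(tD)^4}\cC^{k_1}(x-y)\cC^{k_1}(z-w)\cC^{k_2}(x-z)\cC^{k_2}(y-w)\,dx\,dy\,dz\,dw,
\]
and implies that
\[
\xi(t):=\sup_{q\geq2,\ 1\le r<q}q!a_q^2\,\sigma_t^{-2}\sqrt{h_t(r,q-r)}
\]
is $O(\log^{-\theta_0}t)$ for some $\theta_0>0$. Under these and two further conditions, \cite{MRZ} proves the ASCLT and the bound
\begin{equation}\label{old}
W_2(F_t,N)\les\log^{-\theta_1}t,\qquad\theta_1=\min\big\{\theta_0-\theta,\tfrac{\theta d}{2\alpha}\big\},\quad0<\theta<\min\{1,\theta_0\}.
\end{equation}

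\subsection{Berry's random wave model}
Here $d\ge2$ and $\mu_1$ is the uniform law on the unit sphere, so $|\cC(x)|\les(1+|x|)^{-(d-1)/2}$. If $D$ is a ball and $\varphi$ is not linear, then by \cite[Theorem 1.3]{GMT24} and \cite[Section 1.2]{MRZ},
\begin{equation}\label{varB}
\sigma_t^2\asymp\begin{cases}t^{d+1}&\text{if }a_2\ne0,\\ t^2\log t&\text{if }d=2,\ a_2=0\ne a_4,\\ t^d&\text{otherwise.}\end{cases}
\end{equation}
The ASCLT of \cite{MRZ} omits the cases in which the third chaos is not negligible and $d\le3$. Grotto \cite{Gro26} has since proved the CLT in those cases, through sharp asymptotics for $h_t(1,2)$.

\subsection{Main results}
When $\cC\in L^m(\R^d)$ for some finite $m$, \eqref{alpha} automatically holds with $\alpha=2$ (Lemma \ref{mom}). In upper bounds, $\alpha\in(0,2]$ denotes any exponent for which \eqref{alpha} holds.

\begin{theorem}[Optimal rates]\label{T1}
{\bf(1)} If $\cC\in L^1(\R^d)$ and $\sigma^2>0$, then
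\begin{equation}\label{lind}
W_2(F_t,N)^2\les\E\big[\varphi(N)^2\min\{1,t^{-d}\varphi(N)^2\}\big].
\end{equation}
Moreover,
\[
W_2(F_t,N)=\begin{cases}O(t^{-d/2})&\text{if }\varphi\in L^4(\gamma),\\ o(t^{-d(p-2)/4})&\text{if }\varphi\in L^p(\gamma),\ 2<p<4,\\ o(\log^{-d/(2\alpha)}t)&\text{if }\varphi\in L^2(\gamma).\end{cases}
\]

{\bf(2)} Suppose instead that $\mu_1$ dominates a positive multiple of Lebesgue measure near the origin, and that $\varphi\in L^4(\gamma)$. Then
\[
W_2(F_t,N)\les t^{d/2}\sigma_t^{-2}\Big(\int_{tD-tD}|\cC|\Big)^{3/2}.
\]
If also $R=1$ and $\cC(x)\asymp(1+|x|)^{-\beta}$ with $0<\beta<d$, this bound is of order $t^{-\beta/2}$.
\end{theorem}

For $R=1$, part (1) assumes exactly what the Breuer--Major theorem assumes. It gives the rate $t^{-d/2}$ for the excursion volume, at every level, of every field with integrable covariance. The next result shows that these rates cannot be improved.

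\begin{theorem}[Lower bounds]\label{T2}
{\bf(1)} If $\cC\in L^1(\R^d)$ and $\varphi=H_2$, then $W_2(F_t,N)\ges t^{-d/2}$. If $\cC(x)\asymp(1+|x|)^{-\beta}$ with $0<\beta<d$ and $\varphi=H_1+H_2$, then $W_2(F_t,N)\ges t^{-\beta/2}$.

{\bf(2)} Let $\cC\in L^1(\R^d)$ satisfy $1-\cC(x)\le C|x|^\alpha$. For $2\le p<4$ put
\[
v_p(t)=\big(t^{d/2}\log^{A}t\big)^{1-p/2}\log^{-d/(2\alpha)}t,\qquad A=2+d/\alpha .
\]
For every positive function $\eps(t)\to0$ there is $\varphi\in L^p(\gamma)$ with $a_2>0$ such that
\[
\limsup_{t\to\infty}\frac{W_2(F_t,N)}{\eps(t)v_p(t)}=\infty .
\]
\end{theorem}

For general covariances we use two conditions.

\begin{condition}\label{dec}
$|\cC(x)|\les(1+|x|)^{-\delta}$ for some $\delta>0$.
\end{condition}

\begin{condition}\label{var}
One of the following holds.
\begin{itemize}
\item[(V1)] With $w(t)=\int_{|x|\le t}|\cC|^R$, we have $\sigma_t^2\ges t^dw(t)$, and $w(t)/w(s)\les(t/s)^\rho$ for some $\rho<d$ and all $t\ge s\ge1$.
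\item[(V2)] $D$ is a ball, $\sigma_t^2\ges t^d$, and $\sigma_t^2$ is comparable to a regularly varying function.
\end{itemize}
\end{condition}

\begin{theorem}[General QCLT]\label{T3}
Under Conditions \ref{dec} and \ref{var},
\[
W_2(F_t,N)\les\xi(t)+o(\log^{-d/(2\alpha)}t).
\]
If moreover $\varphi\in L^p(\gamma)$ for some $p>2$, then $W_2(F_t,N)\les\xi(t)+t^{-c}$ for some $c>0$.
\end{theorem}

\begin{theorem}[ASCLT]\label{T4}
{\bf(1)} Assume {\rm(V1)} and $\cC\in L^m(\R^d)$ for some finite $m$. For any probability measure $\nu$, we have $\nu_T\to\nu$ almost surely if and only if $\E\nu_T\to\nu$. In particular, any limit in law of $F_t$, Gaussian or not, is the almost sure limit of $\nu_T$.

{\bf(2)} Under Condition \ref{dec} and {\rm(V2)}, the ASCLT holds if
\begin{equation}\label{summ}
\int_{t_0}^\infty\frac{\sqrt{\xi(t)}}{t\log t}\,dt<\infty .
\end{equation}

{\bf(3)} In {\rm(2)}, one cannot replace \eqref{summ} by the CLT. For $d=1$ and $\varphi=H_3$ there is a field satisfying Condition \ref{dec}, {\rm(V2)} and \cite[Conditions 1.5--1.7]{MRZ} for which $F_t\to N$ in law but the ASCLT fails.
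\end{theorem}

\begin{corollary}[Breuer--Major setting]\label{CBM}
If $\cC\in L^R(\R^d)$ and $\sigma^2>0$, the ASCLT holds. If also Condition \ref{dec} holds with $\delta>d/R$ and $\varphi\in L^p(\gamma)$ for some $p>2$, then $W_2(F_t,N)\les t^{-c}$.
\end{corollary}

\begin{corollary}[Berry's model]\label{CB}
Let $\mathbf B$ be Berry's random wave, $D$ a ball and $\varphi$ nonlinear. Then the ASCLT holds. If $d=2$ and $a_2=0\ne a_4$, then $W_2(F_t,N)\les\log^{-1/2}t$. In all other cases $W_2(F_t,N)=o(\log^{-d/4}t)$, and $W_2(F_t,N)\les t^{-c}$ when $\varphi\in L^p(\gamma)$ for some $p>2$. In particular, the excursion volume has a polynomial rate at every level, including level zero.
\end{corollary}

\subsection{Further comments}

\begin{remark}[Comparison with \cite{MRZ}]
Condition \ref{dec} is Condition 1.5 there. Given it, \cite[Lemma 4.2]{MRZ} and Potter's bounds show that cases (c1) and (c2) of Condition 1.7 imply (V1), and that case (c3) implies (V2). So Theorems \ref{T3} and \ref{T4} apply whenever \cite[Theorem 1.9]{MRZ} does. They give the exponent $\min\{\theta_0,d/(2\alpha)\}$, which is strictly larger than every $\theta_1$ in \eqref{old}. Theorem \ref{T2} with $p=2$ and $\cC(x)=e^{-|x|^\alpha}$ shows that $d/(2\alpha)$ is the best exponent in that setting.
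\end{remark}

\begin{remark}[What is not optimal]
For $2<p<4$ our upper and lower bounds differ by a power of $\log t$. The exponent $c$ in Theorem \ref{T3} is not optimized. We do not determine the best polynomial rate for Berry's model, or for general $\cC\in L^R\setminus L^1$.
\end{remark}

\begin{remark}[Method]
To prove Theorem \ref{T1} we split off a smooth moving average from $\mathbf B$ and condition on the rest. The conditional mean is a smooth functional. The conditional fluctuation is a sum of locally dependent variables, to which Fang's theorem \cite{Fan19} applies. The main point is that the conditional variance concentrates with no loss of derivatives (Lemma \ref{cond}).

Conditioning on part of the noise to reach optimal rates appears in \cite{Jir16}, and multilevel local dependence in \cite{Fis19}. The chaos truncation in Theorem \ref{T3} follows \cite{MRZ}. Deducing an ASCLT from covariances of test functions goes back to \cite{LP90}.
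\end{remark}

\noindent$\bullet$ {\bf Organization of this paper.} Section \ref{S2} collects the tools, Section \ref{S3} contains the main proofs, and Section \ref{S4} proves four technical lemmas.

\section{Preliminaries}\label{S2}

\subsection{Moments of the covariance function}
Put $\cE(\psi)^2=\sum_{q\ge1}q^{-d/\alpha}q!a_q(\psi)^2$. The following is a variant of \cite[Lemma 1.10]{MRZ}.

\begin{lemma}\label{mom}
Let $\cC\in L^m(\R^d)$ for an integer $m$. Then $\sup_{|x|\ge\eps}|\cC(x)|<1$ for all $\eps>0$, and \eqref{alpha} holds with $\alpha=2$. Under \eqref{alpha}, $\int|\cC|^q\les q^{-d/\alpha}$ for $q\ge m$, and hence
\begin{equation}\label{tail}
\Var Y_t(\psi)\les t^d\cE(\psi)^2\quad\text{uniformly over $\psi$ of Hermite rank at least $m$}.
\end{equation}
Finally, $\int\cC^q>0$ for all large $q$.
\end{lemma}

\begin{proof}
Being uniformly continuous and in $L^m$, $\cC$ vanishes at infinity. If $|\cC(x)|=1$ for some $x\ne0$, then $|\cC(nx)|=1$ for all $n$, which is impossible. This proves the first claim and shows that $\mu_1$ is not carried by a hyperplane through $0$. So for $K$ large and $|x|\le1/K$,
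\[
1-\cC(x)\ge c\int_{|\lambda|\le K}(x\cdot\lambda)^2\mu_1(d\lambda)\ge c|x|^2 .
\]
On a small ball $0\le\cC(x)\le e^{-c|x|^\alpha}$. Outside it $|\cC|\le\theta<1$, so the outside contributes $O(\theta^q)$ to $\int|\cC|^q$. The remaining claims follow, the last because $\cC>(1+\theta)/2$ near $0$.
\end{proof}

Thus $\sigma^2>0$ whenever $\cC\in L^R(\R^d)$ and $\varphi$ is not a polynomial.

\subsection{Basics on the Malliavin--Stein method}
We follow \cite{NP12}. Write $B_x=I_1(e_x)$, let $J_q=I_q/\sqrt{q!}$, and let $\MD$ be the Malliavin derivative. Set
\[
g_{t,q}=\int_{tD}e_x^{\otimes q}dx,\qquad f_{t,q}=\sqrt{q!}\,a_q\sigma_t^{-1}g_{t,q}.
\]
Then $F_t=\sum_qJ_q(f_{t,q})$, $\sum_q\|f_{t,q}\|^2=1$, and $\xi(t)=\sup_{1\le r<q}\|f_{t,q}\otimes_rf_{t,q}\|\le1$.

For symmetric kernels $f,f'$ of orders $k,q$ we have $\|f\otimes_rf'\|\le\|f\|\|f'\|$ and
\begin{equation}\label{cross}
\|f\otimes_rf'\|^2\le\|f\otimes_{k-r}f\|\,\|f'\otimes_{q-r}f'\|.
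\end{equation}
The product formula gives
\begin{equation}\label{prod}
\langle\MD J_k(f),\MD J_q(f')\rangle=\sum_{r=1}^{k\wedge q}c_{kqr}J_{k+q-2r}(f\otimes_rf'),\qquad c_{kqr}^2=kq\tbinom{k-1}{r-1}\tbinom{q-1}{r-1}\tbinom{k+q-2r}{k-r}.
\end{equation}
Note that $c_{kqr}\le3^{k+q}$ and $c_{kqr}\le C_kq^{k/2}$.

Let $\Gamma(F,G)=\langle\MD F,-\MD L^{-1}G\rangle$. For centered $F\in\mathbb D^{1,2}$ and any $s>0$, \cite[Proposition 3.1]{LNP15} gives
\begin{equation}\label{stein}
W_2(F,sN)\le s^{-1}\|\Gamma(F,F)-s^2\|_{L^2(\Omega)}.
\end{equation}
For $F\in\mathbb D^{2,4}$, the second order Poincar\'e inequality (\cite{NPR09}, \cite[Section 5.3]{NP12}) reads
\begin{equation}\label{poinc}
\Var\Gamma(F,F)\le C\,\E\big[\|\MD F\|^4\big]^{1/2}\,\E\big[\|\MD^2F\otimes_1\MD^2F\|^2\big]^{1/2}.
\end{equation}

Let $T_k\ge0$ be the operator on $L^2(tD)$ with kernel $\cC^k(x-y)$, and let $S=T_r^{1/2}T_{q-r}T_r^{1/2}$. Then $h_t(r,q-r)=\tr S^2\le\|S\|\tr S$ and $\tr S=\|g_{t,q}\|^2$. Hence
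\begin{equation}\label{op}
\xi(t)^2\les\sigma_t^{-2}\sup\big\{\|T_r^{1/2}T_{q-r}T_r^{1/2}\|:\ a_q\ne0,\ 1\le r<q\big\}.
\end{equation}

\subsection{Local dependence}
Let $(X_i)$ be a finite family of centered variables with a dependency graph: disjoint sets of indices joined by no edge give independent subfamilies. For $n=3,4$ let $\mathfrak s_n=\sum\prod_{l=1}^n\|X_{i_l}\|_{L^n(\Omega)}$. The sum runs over the $n$-tuples in which each index after the first equals, or is adjacent to, an earlier one. If $v=\Var\sum X_i>0$, then \cite[Theorem 2.1]{Fan19} and H\"older's inequality give, with $C$ universal,
\begin{equation}\label{fang}
W_2\Big(\sum X_i,\sqrt v\,N\Big)\le C\big(\mathfrak s_3/v+\sqrt{\mathfrak s_4/v}\big).
\end{equation}

\subsection{Auxiliary results on ASCLT}
Let $h$ be bounded and $C^1$, with bounded derivative.

\begin{lemma}\label{covl}
If $F=\sum J_k(f_k)$ and $G=\sum J_q(f_q')$ are finite sums, then
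\[
|\Cov(h(F),h(G))|\le\|h'\|_\infty^2\sum_{k,q}\sum_{r=1}^{k\wedge q}3^{k+q}\|f_k\otimes_rf_q'\|.
\]
\end{lemma}

\begin{proof}
Let $X$ be the underlying isonormal process and $X'$ an independent copy. A superscript $\tau$ denotes evaluation at $\tau X+\sqrt{1-\tau^2}X'$. By Gaussian interpolation the covariance equals
\[
\int_0^1\E\big[h'(F)h'(G^\tau)\langle\MD F,(\MD G)^\tau\rangle\big]d\tau .
\]
Apply the product formula for $(X,X')$ to the inner product. It gives \eqref{prod} with extra factors $\tau^{r-1}$ and with isometric images of the contractions. This bounds its $L^2$ norm by the stated sum.
\end{proof}

The next lemma is the classical argument of \cite{DEL63}.

\begin{lemma}\label{slln}
Let $b\geq0$ satisfy $\int_{t_0}^\infty\frac{b(t)}{t\log t}dt<\infty$. Suppose that for $t_0\le s\le t$,
\[
|\Cov(h(F_s),h(F_t))|\les(1+\log(t/s))^{-1/4}+b(s)+b(t).
\]
Then $\int h\,d\nu_T-\E\int h\,d\nu_T\to0$ almost surely.
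\end{lemma}

\begin{proof}
Call the difference $A(u)$, where $u=\log T$. Then $\E A(u)^2\les u^{-1/4}+u^{-1}\int_{\log t_0}^ub(e^v)dv$. By Fubini's theorem, $\int^\infty A(u)^2du/u<\infty$ almost surely. As $h$ is bounded, $A$ is a Lipschitz function of $\log u$. So it tends to zero.
\end{proof}

\section{Main proofs}\label{S3}

\subsection{Proofs of the QCLTs}
Theorem \ref{T1} rests on the following inequality.

\begin{proposition}\label{key}
Let $\phi\neq0$ be a real even Schwartz function, put $\cA=\phi*\phi$, and assume that $\cC-\cA$ is positive semidefinite. Let $\kappa>0$, let $\Lambda$ be a bounded Borel set with $|\Lambda|>0$, and let $\psi\in L^4(\gamma)$ be centered, with $\|\psi\|_2\le1$ and
\begin{equation}\label{nondeg}
\sum_qq!a_q(\psi)^2\int_{\Lambda^2}\cA^q(x-y)\,dx\,dy\ge\kappa|\Lambda|.
\end{equation}
Put $Y=\int_\Lambda\psi(B_x)dx$, $s^2=\Var Y$ and $\ell=1+\int_{\Lambda-\Lambda}|\cC|$. Then $s^2\ge\kappa|\Lambda|$ and
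\[
W_2(Y,sN)\le C(\phi,\kappa)\,\|\psi\|_4^2\,|\Lambda|^{1/2}\ell^{3/2}/s .
\]
\end{proposition}

\begin{proof}
By density in $L^4(\gamma)$ we may assume that $\psi$ is a polynomial. Constants depend only on $\phi$ and $\kappa$. The law of $Y$ depends only on $\cC$, so we may take $B=U+V$. Here $U_x=\int\phi(x-z)W(dz)$ for a white noise $W$, and $V$ is an independent measurable Gaussian field with covariance $\cC-\cA$. Let $u^2=\cA(0)$ and define
\[
M=\E[Y|V],\quad\Sigma=\Var(Y|V),\quad\Theta(a)=\E[\psi(a+uN)^2],\quad\Xi=\int_\Lambda\Theta(V_x)\,dx.
\]
The left side of \eqref{nondeg} is $\Var\E[Y|U]$. Projecting $Y-M$ on $\sigma(U)$ therefore gives $s^2\geq\E\Sigma\ge\kappa|\Lambda|$. Also $\E\Xi\le|\Lambda|$, and the conditional Hermite expansion gives $\Sigma\le C\Xi$. Thus $\E\Sigma\asymp|\Lambda|$. Lemma \ref{cond} gives
\begin{equation}\label{conc}
\Var\Sigma+\Var\Xi\les\ell|\Lambda|\|\psi\|_4^4,\qquad\Var\Gamma(M,M)\les\ell^3|\Lambda|\|\psi\|_4^4 .
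\end{equation}
Take $N$ independent of $V$. We compare $Y$ in turn with $M+\sqrt\Sigma N$, $M+\sqrt{\E\Sigma}N$ and $sN$.

\smallskip\noindent{\it Step 1.} Let $\Delta$ be the $W_2$ distance between the conditional laws of $Y-M$ and $\sqrt\Sigma N$ given $V$. Let $E=\{\Sigma<\E\Sigma/2\}\cup\{\Xi>2|\Lambda|\}$. Apply Lemma \ref{loc} conditionally on $V$, with $\Phi(x,z)=\ind_\Lambda(x)\psi(V_x+uz)$, so that $\|\Phi\|_2^2=\Xi$. Outside $E$ it gives
\[
\Delta^2\les|\Lambda|^{-1}\int_\Lambda\E[\psi(B_x)^4|V]\,dx,
\]
and the right side has expectation $\|\psi\|_4^4$.

On $E$ we use $\Delta^2\le2\Sigma$. By \eqref{conc} and Chebyshev's inequality, $\PP(E)\les\ell\|\psi\|_4^4/|\Lambda|$. Hence
\[
\E[\Sigma\ind_E]\le\E[\Sigma]\,\PP(E)+\sqrt{\Var(\Sigma)\PP(E)}\les\ell\|\psi\|_4^4 .
\]
Using the conditional quantile coupling, $W_2(Y,M+\sqrt\Sigma N)^2\le\E\Delta^2\les\ell\|\psi\|_4^4$.

\smallskip\noindent{\it Step 2.} We have $\E(\sqrt\Sigma-\sqrt{\E\Sigma})^2\le\Var(\Sigma)/\E\Sigma\les\ell\|\psi\|_4^4$.

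\smallskip\noindent{\it Step 3.} For $G=M+\sqrt{\E\Sigma}N$ we have $\Gamma(G,G)=\Gamma(M,M)+\E\Sigma$, whose mean is $s^2$. By \eqref{stein} and \eqref{conc}, $W_2(G,sN)\les\|\psi\|_4^2|\Lambda|^{1/2}\ell^{3/2}/s$.

Since $s^2\le\ell|\Lambda|$ and $\ell\ge1$, the last bound dominates the first two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Normalize $\|\varphi\|_2=1$.

(1) The spectral density $S$ of $\cC$ is continuous, even and integrable, and vanishes at infinity. Mollifying $(\sqrt S-1/n)_+$ at a small enough scale gives even functions $s_n\in C_c^\infty$ with $0\le s_n^2\le S$ and $s_n^2\to S$ uniformly. Define $\phi_n$ by $\widehat\phi_n=(2\pi)^{d/2}s_n$, so that $\cA_n=\phi_n*\phi_n$ has spectral density $s_n^2$.

As $\sigma^2>0$, some $q$ has $a_q\ne0$ and $\int\cC^q>0$. By dominated convergence, $\int\cA_n^q=(2\pi)^d(s_n^2)^{*q}(0)\to\int\cC^q$. Fix $n$ with $\int\cA_n^q>0$. Every term in \eqref{nondeg} is nonnegative. So \eqref{nondeg} holds for $\Lambda=tD$, with a fixed $\kappa$, whenever $|a_q(\psi)|\ge|a_q|/2$. Also $\ell$ is bounded. For such centered $\psi$ with $\|\psi\|_2\le1$, Proposition \ref{key} and the triangle inequality yield
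\begin{equation}\label{approx}
W_2(F_t,N)\les t^{-d/2}\Big(\sqrt{\Var Y_t(\varphi-\psi)}+\|\psi\|_4^2\Big).
\end{equation}

First let $\psi$ be $\varphi\ind_{\{|\varphi|\le t^{d/2}\}}$ minus its mean. Since $\Var Y_t(\varphi-\psi)\les t^d\|\varphi-\psi\|_2^2$, we get \eqref{lind}. The two polynomial rates follow, the second by dominated convergence.

Next let $\psi=\sum_{k\le n}a_kH_k$ with $n=\lfloor\frac14\log t\rfloor$. Hypercontractivity gives $\|\psi\|_4^2\le3^n\le t^{1/3}$, while $\cE(\varphi-\psi)=o(n^{-d/(2\alpha)})$. Now \eqref{tail} and \eqref{approx} give the logarithmic rate.

(2) Let $\widehat\phi$ be a small multiple of a nonnegative even bump function with small support and $\widehat\phi(0)>0$. Then $\cC-\cA$ is positive semidefinite and $\int\cA^q>0$ for every $q$. So Proposition \ref{key} applies to $\psi=\varphi$. In the special case, $\sigma_t^2\asymp t^{2d-\beta}$ and $\ell\asymp t^{d-\beta}$.
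\end{proof}

From now on, when Condition \ref{dec} is assumed, we decrease $\delta$ so that $\delta<d$, except in the proof of Corollary \ref{CBM}. Then
\begin{equation}\label{L1}
\int_{(tD)^2}|\cC(x-y)|\,dx\,dy\les t^{2d-\delta},
\end{equation}
and we fix an integer $m\ge2+32d^2/\delta^2$. Both cases of Condition \ref{var} give $\sigma_t^2\ges t^d$.

\begin{proof}[Proof of Theorem \ref{T3}]
Let $P=\sum_{q<m}a_qH_q$. Let $\psi$ be a smooth function of rank at least $m$, with derivatives of polynomial growth and $\|\psi\|_2\le\|\varphi\|_2$. Put $\|\psi\|_*=\max_{j\le m+1}\|\psi^{(j)}\|_6$. We claim that, uniformly in $\psi$,
\begin{equation}\label{master}
W_2(F_t,N)\les\xi(t)+\cE(\varphi-P-\psi)+t^{-c}(1+\|\psi\|_*)^2 .
\end{equation}
Write $G=Y_t(P)/\sigma_t$ and $H=Y_t(\psi)/\sigma_t$. By \eqref{tail}, both $\|F_t-G-H\|_{L^2(\Omega)}$ and $|\Var(G+H)-1|$ are $O(\cE(\varphi-P-\psi))$. In view of \eqref{stein}, it remains to bound the standard deviations of the four terms of $\Gamma(G+H,G+H)$.

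By \eqref{prod}, the nonconstant part of $\Gamma(G,G)$ is controlled by finitely many norms $\|f_{t,k}\otimes_rf_{t,q}\|$ with $k\le q<m$ and $r<q$. If $r<k$, the norm is at most $\xi(t)$ by \eqref{cross}. If $r=k<q$, it is $O(t^{-c})$ by Lemma \ref{ker}(iv).

For $k<m\le q$, \eqref{cross} and Lemma \ref{ker}(i) give $\|f_{t,k}\otimes_rg_{t,q}\|\les t^{d/2-\delta/4}$. By \eqref{prod} and Cauchy--Schwarz, the $L^2$ norms of $\Gamma(G,H)$ and $\Gamma(H,G)$ are at most
\[
Ct^{-\delta/4}\sum_{q\ge m}q^{(m-1)/2}\sqrt{q!}\,|a_q(\psi)|\les t^{-\delta/4}\Big(\sum_qq^{m+1}q!a_q(\psi)^2\Big)^{1/2}\les t^{-\delta/4}\|\psi\|_* .
\]
Finally, Lemma \ref{four} gives $\sqrt{\Var\Gamma(H,H)}\les t^{-\delta/8}\|\psi\|_*^2$. This proves \eqref{master}.

For $\varphi\in L^2(\gamma)$ take $\psi=\sum_{m\le q\le n}a_qH_q$. Then $\|\psi\|_*\les C^n$ by hypercontractivity, and $\cE(\varphi-P-\psi)=o(n^{-d/(2\alpha)})$. Choose $n=\lfloor c'\log t\rfloor$ with $c'$ small.

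For $\varphi\in L^p(\gamma)$ take $\psi=\sum_{q\ge m}e^{-q/K}a_q(\varphi\ind_{\{|\varphi|\le K\}})H_q$ with $K\geq1$. Up to a polynomial of degree less than $m$ with bounded coefficients, this is the Ornstein--Uhlenbeck semigroup at time $1/K$ applied to a function bounded by $K$. Mehler's formula gives $\|\psi\|_*\les K^{(m+3)/2}$. Since $d/\alpha\ge1/2$,
\[
\cE(\varphi-P-\psi)\les K^{1-p/2}+\sup_qq^{-1/4}\min\{1,q/K\}\les K^{1-p/2}+K^{-1/4}.
\]
Choose $K=t^{c'}$ with $c'$ small.
\end{proof}

\subsection{Proof of the lower bounds}

\begin{proof}[Proof of Theorem \ref{T2}]
(1) In both cases $\E F_t^4$ is bounded, by hypercontractivity. Factoring $F_t^3-N^3$ under an optimal coupling gives $|\E F_t^3|\les W_2(F_t,N)$.

For $\varphi=H_2$ we have $\sigma_t^2\asymp t^d$ and $\E Y_t^3=8\tr T_1^3\sim8|tD|(\cC*\cC*\cC)(0)$. The last factor is $(2\pi)^{2d}\int S^3>0$, where $S$ is the spectral density.

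For $\varphi=H_1+H_2$ we have $\sigma_t^2\asymp t^{2d-\beta}$ and $\E Y_t^3\ge6\int_{(tD)^3}\cC(x-y)\cC(x-z)\ges t^{3d-2\beta}$.

(2) We choose increasing times $t_j\ge2^j$ inductively, and set
\[
K_j=t_j^{d/2}\log^At_j,\qquad\pi_j=\PP(N>u_j)=(2^jK_j)^{-p},\qquad\varphi=H_2+\sum_{j\ge1}K_j(\ind_{(u_j,\infty)}-\pi_j),
\]
where the second relation defines $u_j$. With $t_1$ large we have $1\le u_j^2\les\log t_j$. The series has $L^p(\gamma)$ norm at most $2$, and $a_2\ge1$. So $\sigma_t^2\asymp t^d$, with constants independent of the $t_j$.

Fix $j$ and drop it from the notation. Let $\varphi_<$ be $H_2$ plus the first $j-1$ terms, and put
\[
F'=Y_t(\varphi_<)/\sigma_t,\qquad X=\frac K{\sigma_t}\big|\{x\in tD:B_x>u\}\big|.
\]
Since $\sum_{i\ge j}K_i\pi_i\le1/K$, we have $F_t\ge F'+X-C$. With $b=\log t$ large, this gives
\[
(X-3b)_+\le(F_t-b)_++(F'+b)_- .
\]
The first term on the right has $L^2$ norm at most $W_2(F_t,N)+Ce^{-cb^2}$. Theorem \ref{T1} applies to $\varphi_<\in L^4(\gamma)$, and $\Var F'$ is bounded. So the second term has $L^2$ norm at most $C_jt^{-d/2}$, where $C_j$ depends only on $t_1,\dots,t_{j-1}$.

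If $|x-y|\le cu^{-2/\alpha}$, then $\rho=\cC(x-y)\ge1-u^{-2}$. For $z\geq u$ we then have $u-\rho z\le\sqrt{1-\rho^2}$, so $\PP(B_y>u\mid B_x>u)\ge\PP(N>1)$. Hence
\[
\E X^2\ges K^2\pi\log^{-d/\alpha}t,\qquad\E X\les K\pi t^{d/2}=K^2\pi\log^{-A}t .
\]
As $X\ge0$ and $A>1+d/\alpha$, for large $t$
\[
\E(X-3b)_+^2\ge\E X^2-6b\,\E X\ges K^2\pi\log^{-d/\alpha}t=2^{-jp}v_p(t)^2 .
\]
Thus $W_2(F_{t_j},N)\ge c2^{-jp/2}v_p(t_j)-C_jt_j^{-d/2}$. Since $p<4$, we can choose $t_j$ so large that the right side exceeds $j\eps(t_j)v_p(t_j)$.
\end{proof}

\subsection{Proof of the ASCLT}

\begin{proof}[Proof of Theorem \ref{T4}, parts {\rm(1)} and {\rm(2)}]
Weak convergence is determined by countably many functions $h$ as in Lemma \ref{covl}, so fix one. By \eqref{tail}, the chaoses of $F_t$ of order greater than $n\ge m$ have total $L^2$ norm $O(n^{-1/4})$. Lemma \ref{covl} therefore gives, for $s\le t$,
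\begin{equation}\label{cov}
|\Cov(h(F_s),h(F_t))|\les n^{-1/4}+\sum_{k,q\le n}\sum_{r=1}^{k\wedge q}3^{k+q}\|f_{s,k}\otimes_rf_{t,q}\|.
\end{equation}

(1) By Lemma \ref{ker}(ii), the sum is $O(C^n(s/t)^c)$. Take $n=m+\lfloor c'\log(t/s)\rfloor$ with $c'$ small, and apply Lemma \ref{slln} with $b=0$. This proves the equivalence.

(2) There are four kinds of terms in \eqref{cov}.
\begin{itemize}
\item If $r=k=q<m$, the norm is $O((s/t)^c)$ by Lemma \ref{ker}(iii).
\item If $r=k=q\ge m$, it is $O(s^d/(\sigma_s\sigma_t))=O((s/t)^{d/2})$, since $\cC\in L^m$.
\item If $r<k\vee q<m$, it is at most $\sqrt{\xi(s)}+\sqrt{\xi(t)}$ by \eqref{cross}.
\item If $r<k\vee q$ and $k\vee q\ge m$, it is $O(s^{-\delta/4})$ by \eqref{cross} and Lemma \ref{ker}(i).
\end{itemize}
The number of terms of the third kind does not grow with $n$. Take $n=m+\lfloor c'\log\min\{s,t/s\}\rfloor$. Then Lemma \ref{slln} applies with $b(t)=\sqrt{\xi(t)}+\log^{-1/4}t$. By \eqref{summ} and Kronecker's lemma, the logarithmic averages of $\xi$ tend to zero. So $\E\nu_T\to\gamma$ by Theorem \ref{T3}.
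\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}, part {\rm(3)}]
{\it The field.} Let $D=[-1,1]$ and $\chi(x)=(\sin x/x)^2$. For $k\ge1$ set
\[
\eta_k=\log^{-1/2}(k+2),\qquad s_k=\prod_{j\le k}(1-\eta_j)^{-1},\qquad\eps_k=\eta_ks_k,\qquad r_k=\exp(10^k).
\]
Then $\eps_k=s_k-s_{k-1}$, $s_k\le C^k$, $s_k\to\infty$ and $s_{k+1}/s_k\to1$. Let all $P^k,Q^k$ be independent centered stationary Gaussian processes with covariances $A_k(x)\cos2x$ and $G_k(x)\cos x$ respectively, where
\[
A_k(x)=r_k^{-1/2}\chi(x/r_k^2),\qquad G_k(x)=\eps_k^{1/2}r_k^{-1/4}\chi(x/r_k).
\]
Let $\mathbf B$ be $X=\sum_k(P^k+Q^k)$, normalized to unit variance. It has bounded spectrum, hence smooth paths. Since $\chi(y)\le|y|^{-1/8}$, Condition \ref{dec} holds with $\delta=1/8$. Up to a constant factor, $Y_t$ is the integral of the Wick cube $:\!X_x^3\!:$, which is a sum of orthogonal Wick monomials.

\smallskip{\it Variance and CLT.} The spectra of $P^k$ and $Q^k$ lie within $1/100$ of $\pm2$ and $\pm1$. So the covariance of $:\!X^3\!:$ is $\frac92\sum_{j,k,l}A_jG_kG_l$ plus the Fourier transform of a finite measure carried by $\{|\lambda|\ge1/2\}$. The latter contributes $O(1)$ both to $\sigma_t^2$ and to $\int_{-t}^t\cC^3$.

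If $j,k,l$ are not all equal and their maximum is $n$, then
\[
\int A_jG_kG_l\les C^nr_n^{-1/4}r_{n-1}^2=C^nr_n^{-1/20},
\]
and these bounds are summable over $(j,k,l)$. Thus, up to a remainder of variance $O(t)$, the integral of $:\!X^3\!:$ is the sum of the independent variables $Z_{t,k}=3\int_{-t}^tP^k_x:\!(Q_x^k)^2\!:dx$. Since $A_kG_k^2=\eps_kr_k^{-1}\chi(x/r_k^2)\chi(x/r_k)^2$, we get $\Var Z_{t,k}\asymp t\eps_k\min\{1,t/r_k\}$, and
\[
\sigma_t^2\asymp ts_k,\qquad\int_{-t}^t\cC^3\sim cs_k\qquad(r_k\le t\le r_{k+1}).
\]
The second function is slowly varying and tends to infinity. This gives (V2) and case (c3) of \cite[Condition 1.7]{MRZ}. The remainder is negligible, each $Z_{t,k}$ lies in the third chaos, and $\max_k\Var Z_{t,k}/\sigma_t^2\to0$. Hypercontractivity and Lyapunov's theorem give the CLT.

\smallskip{\it Failure of the ASCLT.} The variables $\zeta_k=r_k^{1/4}P_0^k$ are independent standard Gaussians. Let $\mathcal G=\sigma(|\zeta_k|:k\geq1)$. Given $\mathcal G$, $F_t$ is a polynomial of degree three in independent Gaussians and the signs of the $\zeta_k$. The component of $\int_{-t}^t:\!X^3\!:$ that is linear in the sign of $\zeta_k$ and of second order in $Q^k$ is
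\[
3r_k^{-1/4}\zeta_k\int f(x):\!(Q_x^k)^2\!:dx,\qquad f(x)=\ind_{[-t,t]}(x)\,\chi(x/r_k^2)\cos2x .
\]
Let $r_k\le t\le r_k^2$. For $|\lambda-2|\le1/t$ we have $|\widehat f(\lambda)|\ges t$, and the spectral density of $:\!(Q^k)^2\!:$ at $\lambda$ is at least $c\eps_kr_k^{1/2}$. So this component has conditional variance at least $c\zeta_k^2\eps_kt$. Therefore $\E[F_t^2|\mathcal G]\ge c\eta_k\zeta_k^2$.

Hypercontractivity and the Paley--Zygmund inequality now give $\PP(F_t^2\ge c\eta_k\zeta_k^2/2\mid\mathcal G)\ge c_0$, with $c_0>0$ absolute. By the Borel--Cantelli lemma, $\limsup\eta_k\zeta_k^2=\infty$ almost surely. Hence, for every $L$,
\[
\limsup_{k\to\infty}\E\big[\nu_{r_k^2}(\{|x|\ge L\})\,\big|\,\mathcal G\big]\ge c_0/2\quad\text{almost surely}.
\]
Under the ASCLT, bounded convergence would make the left side equal to $\PP(|N|\ge L)$. This is impossible for large $L$.
\end{proof}

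\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{CBM}]
Here $w$ is bounded, so (V1) holds. The Breuer--Major theorem and Theorem \ref{T4}(1) give the ASCLT. If $\delta>d/R$, Schur's test gives $\|T_k\|\les t^{(d-k\delta)_+}\log t$, uniformly in $k$. For $q\ge R$ and $1\le r<q$,
\[
(d-r\delta)_++(d-(q-r)\delta)_+\le\max\{2d-R\delta,\,d-\delta,\,0\}<d .
\]
So $\xi(t)\les t^{-c}$ by \eqref{op}, and Theorem \ref{T3} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CB}]
Condition \ref{dec} holds, and (V2) follows from \eqref{varB}. By Theorems \ref{T3} and \ref{T4}(2), it suffices to show that $\xi(t)^2\les1/\log t$ if $d=2$ and $a_2=0\neq a_4$, and that $\xi(t)\les t^{-c}$ otherwise.

The Agmon--H\"ormander estimate \cite[Theorem 7.1.26]{Hor} states, in dual form, that $\int|\widehat f|^2d\mu_1\les t\int|f|^2$ for $f$ supported in $tD$. Thus $\|T_1\|\les t$. Schur's test gives $\|T_k\|\les t$ for $k\ge2$. By \eqref{op}, $\xi(t)^2\les t^2/\sigma_t^2$. This settles all cases except $d=2$ with $a_2=a_4=0$.

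In that case, Schur's test gives $\|T_k\|\les t^{1/2}$ for $k\ge3$. So the orders $q\ge5$ contribute $O(t^{-1/2})$ to \eqref{op}. For $q=3$ the needed decay is due to Grotto \cite{Gro26}; here is a short proof. The density of $\mu_2$ is $(\pi^2|\lambda|\sqrt{4-|\lambda|^2})^{-1}$ on $|\lambda|<2$. Write $T_2=T'+T''$, where $T'$ corresponds to the part of $\mu_2$ in $\{\frac12\le|\lambda|\le\frac32\}$ and $T''$ to the rest, $\mu''$. Then $\|T'\|\les1$. Since $|\widehat{\ind_{tD}}(\lambda)|^2\les t|\lambda|^{-3}$,
\[
\|T_1^{1/2}T''T_1^{1/2}\|\le\tr(T_1T'')=\iint|\widehat{\ind_{tD}}(\lambda+\lambda')|^2\mu_1(d\lambda)\mu''(d\lambda')\les t .
\]
So $\|T_2^{1/2}T_1T_2^{1/2}\|=\|T_1^{1/2}T_2T_1^{1/2}\|\les t$, and $q=3$ contributes $O(1/t)$.

For the excursion volume, $a_2\ne0$ at nonzero levels, and $a_2=a_4=0$ at level zero.
\end{proof}

\section{Technical results}\label{S4}

In the first two lemmas we use the notation of Proposition \ref{key} and its proof, and constants depend only on $\phi$. The field $U/u$ has the Schwartz covariance $\varrho=\cA/u^2$. Lemma \ref{mom} and the rapid decay of $\varrho$ give a small $c>0$ such that
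\begin{equation}\label{major}
|\varrho(x)|\le\bar\varrho(x):=(1+c|x|^2)^{-d},\qquad\int\bar\varrho^{\,q}\les q^{-d/2}\le q^{-1/2}\quad(q\geq1).
\end{equation}

\begin{lemma}\label{loc}
Let $\Phi\in L^4(\R^d\times\R,dx\otimes\gamma)$ vanish for $x$ outside a bounded set, and write $\|\Phi\|_p$ for its norms on this space. If $Z=\int\Phi(x,U_x/u)\,dx$ has variance $v>0$, then
\[
W_2(Z-\E Z,\sqrt v\,N)^2\les\frac{\|\Phi\|_4^4}v\Big(1+\frac{\|\Phi\|_2^2}v\Big).
\]
\end{lemma}

\begin{proof}
For $k\in\mathbb Z^d$ let $Q_k=k+[0,1)^d$, $\Phi_k=\Phi\ind_{Q_k}$ and $Z_k=\int_{Q_k}\Phi(x,U_x/u)\,dx$. Let $\cF_{k,j}$ be generated by $W$ on $k+[-j,j]^d$, with $\cF_{k,0}$ trivial. We first estimate the linear map $\Phi_k\mapsto Z_k-\E[Z_k|\cF_{k,j}]$.

Let $\varrho_j(x,y)$ be the covariance of $\E[U_x/u\,|\,\cF_{k,j}]$. For $x,y\in Q_k$ we have $|\varrho_j|\le1$ and $|\varrho(x-y)-\varrho_j(x,y)|\le\tau_j$, where $\tau_j$ decays faster than any power of $j$ because $\phi$ is Schwartz. Write $\Phi(x,\cdot)=\sum_q\beta_q(x)H_q/\sqrt{q!}$. The $q$-th chaos of $Z_k-\E[Z_k|\cF_{k,j}]$ has variance
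\[
\int_{Q_k^2}\beta_q(x)\beta_q(y)\big(\varrho(x-y)^q-\varrho_j(x,y)^q\big)\,dx\,dy\le q\tau_j\int_{Q_k}\beta_q^2 .
\]
This variance is also at most that of the $q$-th chaos of $Z_k$, hence at most $Cq^{-1/2}\int_{Q_k}\beta_q^2$ by \eqref{major}. As $\min\{q\tau_j,q^{-1/2}\}\le\tau_j^{1/3}$, the map has norm $O(\tau_j^{1/6})$ from $L^2$ to $L^2$. From $L^\infty$ to $L^\infty$ its norm is at most $2$. By the Riesz--Thorin theorem, the increments $X_{k,j}=\E[Z_k|\cF_{k,j}]-\E[Z_k|\cF_{k,j-1}]$ satisfy
\[
\|X_{k,j}\|_{L^n(\Omega)}\le\eps_j\|\Phi_k\|_n\qquad(n=3,4),
\]
with $\eps_j$ decaying faster than any power of $j$.

Now $Z-\E Z=\sum_k\sum_{j\ge1}X_{k,j}$. Joining $(k,j)$ to $(k',j')$ when $|k-k'|_\infty\le j+j'$ gives a dependency graph. In a tuple counted by $\mathfrak s_n$, all centers $k_l$ lie within $2(j_1+\dots+j_n)$ of each other. Using $\prod_l\|\Phi_{k_l}\|_n\le\sum_l\|\Phi_{k_l}\|_n^n$, we obtain
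\[
\mathfrak s_n\les\sum_{j_1,\dots,j_n}\eps_{j_1}\cdots\eps_{j_n}(j_1+\dots+j_n)^{d(n-1)}\sum_k\|\Phi_k\|_n^n\les\|\Phi\|_n^n .
\]
Apply \eqref{fang} to the terms with $j\le J$, let $J\to\infty$, and use $\|\Phi\|_3^3\le\|\Phi\|_2\|\Phi\|_4^2$.
\end{proof}

\begin{lemma}\label{cond}
For polynomial $\psi$, the bounds \eqref{conc} hold.
\end{lemma}

\begin{proof}
Here Malliavin operators refer to $V$, with $V_x=I_1(e_x)$, and $\cC_V=\cC-\cA$. If a functional $H$ has derivative $\MD H=\int_\Lambda G(x)e_x\,dx$, then the Poincar\'e inequality and Schur's test give
\begin{equation}\label{schur}
\Var H\les\ell\;\E\int_\Lambda G(x)^2dx .
\end{equation}
Let $b_q(a)=\E[\psi(a+uN)H_q(N)]/\sqrt{q!}$. Then
\[
\sum_{q\ge0}b_q^2=\Theta,\qquad b_q'=u^{-1}\sqrt{q+1}\,b_{q+1},\qquad\E[\Theta(V_0)^2]\le\|\psi\|_4^4 .
\]

{\it The variable $\Xi$.} Here $G(x)=\Theta'(V_x)$. Since $\Theta'(a)=u^{-1}\E[\psi(a+uN)^2N]$, we get $\E G(x)^2\les\|\psi\|_4^4$.

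\smallskip{\it The variable $\Sigma$.} We have $\Sigma=\sum_{q\ge1}\int_{\Lambda^2}b_q(V_x)b_q(V_y)\varrho^q(x-y)\,dx\,dy$, so
\[
G(x)=\frac2u\sum_{q\ge1}\sqrt{q+1}\,b_{q+1}(V_x)\int_\Lambda b_q(V_y)\varrho^q(x-y)\,dy .
\]
By \eqref{major}, the radially decreasing kernels $k_q=\sqrt{q+1}\,\bar\varrho^{\,q}$ are bounded in $L^1(\R^d)$. Put $\omega_q(y)=\ind_\Lambda(y)b_q(V_y)^2$. The inequality $2|ab|\le a^2+b^2$ yields
\[
|G(x)|\les\Theta(V_x)+\sum_{q\geq1}(k_q*\omega_q)(x).
\]
For $f\ge0$ in $L^2(\R^d)$ we have $k_q*f\les\mathcal Mf$ uniformly in $q$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. Therefore
\[
\int f\sum_qk_q*\omega_q=\sum_q\int(k_q*f)\,\omega_q\les\int_\Lambda\mathcal Mf(y)\,\Theta(V_y)\,dy\les\|f\|_{L^2(\R^d)}\|\Theta(V_\cdot)\|_{L^2(\Lambda)}.
\]
By duality, $\int_\Lambda G^2\les\int_\Lambda\Theta(V_x)^2dx$. Take expectations and use \eqref{schur}.

\smallskip{\it The variable $\Gamma(M,M)$.} We have $M=\int_\Lambda b_0(V_x)dx$. Let $(P_\tau)$ be the Ornstein--Uhlenbeck semigroup for the law of $V_0$, and let $\zeta=\int_0^\infty e^{-\tau}P_\tau b_0'\,d\tau$. Then
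\[
\Gamma(M,M)=\int_{\Lambda^2}b_0'(V_x)\zeta(V_y)\cC_V(x-y)\,dx\,dy,
\]
so that
\[
G(x)=\int_\Lambda\big[b_0''(V_x)\zeta(V_y)+\zeta'(V_x)b_0'(V_y)\big]\cC_V(x-y)\,dy .
\]
Now $|b_0'|+|b_0''|\les\sqrt\Theta$, $\zeta'=\int_0^\infty e^{-2\tau}P_\tau b_0''\,d\tau$, and $P_\tau$ contracts $L^4$. So each of the four factors has $L^4(\Omega)$ norm $O(\|\psi\|_4)$. Thus $\E G(x)^2\les\ell^2\|\psi\|_4^4$, and \eqref{schur} applies.
\end{proof}

\begin{lemma}\label{ker}
Let $t_0\le s\le t$.
\begin{itemize}
\item[(i)] Under Condition \ref{dec}, $\|g_{t,q}\otimes_rg_{t,q}\|^2\les t^{2d-\delta}$, uniformly in $q\ge m$ and $1\le r<q$.
\item[(ii)] Under {\rm(V1)}, $\|f_{s,k}\otimes_rf_{t,q}\|\les(s/t)^c$, uniformly in $k,q$ and $1\le r\le k\wedge q$.
\item[(iii)] Under Condition \ref{dec} and {\rm(V2)}, $|\langle f_{s,k},f_{t,k}\rangle|\les(s/t)^c$ for each fixed $k$.
\item[(iv)] Under Conditions \ref{dec} and \ref{var}, $\|f_{t,k}\otimes_kf_{t,q}\|\les t^{-c}$ for fixed $k<q$.
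\end{itemize}
\end{lemma}

\begin{proof}
We may assume $a_k,a_q\neq0$ in (ii)--(iv), and recall that $q!a_q^2\le\|\varphi\|_2^2$.

(i) The left side is $h_t(r,q-r)$. By symmetry assume $r\ge m/2>d/\delta$. Bound $|\cC^{q-r}(y-w)|$ by $1$, integrate in $y$ and $w$, and use \eqref{L1}.

(ii) We have
\[
\|g_{s,k}\otimes_rg_{t,q}\|^2=\int_{(sD)^2}\cC^{k-r}(x-z)\int_{(tD)^2}\cC^r(x-y)\cC^{q-r}(y-w)\cC^r(z-w)\,dy\,dw\,dx\,dz .
\]
After taking absolute values, we may replace $(k,q,r)$ by $(R,R,r\wedge R)$. Put $\theta=(r\wedge R)/R\geq1/R$ and $f=|\cC|^R\ind_{\{|x|\le Ct\}}$, so that $\int f\les w(t)$. By the inequalities of H\"older and Young, the inner integral is at most
\[
\|f^\theta\|_{L^{1/\theta}}\|f^{1-\theta}\|_{L^{1/(1-\theta)}}\|f^\theta\|_{L^1}\les w(t)^{1+\theta}t^{d(1-\theta)}.
\]
By H\"older's inequality, the remaining integral is $O(s^{d(1+\theta)}w(s)^{1-\theta})$. Dividing by $\sigma_s^2\sigma_t^2\ges s^dt^dw(s)w(t)$ leaves
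\[
\Big(\frac{s^dw(t)}{t^dw(s)}\Big)^{\theta}\les(s/t)^{(d-\rho)/R}.
\]

(iii) By \eqref{L1} and (V2), the index of regular variation lies in $[d,2d-\delta]$. Potter's bounds give
\[
(t/s)^{d-1/2}\les\sigma_t^2/\sigma_s^2\les(t/s)^{2d-\delta/2}.
\]
The map $e_x^{\otimes k}\mapsto e^{-ix\cdot\lambda}$ extends to an isometry from the closed span of the $e_x^{\otimes k}$ onto the Hermitian functions in $L^2(\mu_k)$. It sends $g_{t,k}$ to $\widehat{\ind_{tD}}$. There is $c_0>0$ with $|\widehat{\ind_{vD}}(\lambda)|\ges v^d$ for $|\lambda|\le c_0/v$. Since $\|g_{v,k}\|\les\sigma_v$, it follows that
\[
\mu_k(|\lambda|\le c_0/v)\les v^{-2d}\sigma_v^2\qquad(v\geq t_0).
\]
For $t_0\le v\le t$, split $g_{t,k}=g'+g''$ into the frequencies $|\lambda|\le c_0/v$ and the rest. By Cauchy--Schwarz,
\begin{equation}\label{low}
\sup_y|\langle g',e_y^{\otimes k}\rangle|\les\sigma_t\sigma_vv^{-d}.
\end{equation}
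For a ball, $|\widehat{\ind_{tD}}(\lambda)|^2\les t^{d-1}|\lambda|^{-d-1}$. Summing over dyadic annuli, we find
\begin{equation}\label{high}
\|g''\|^2\les t^{d-1}\Big(1+\sum_{j\geq0:\,2^{-j}v\ge t_0}(2^{-j}v)^{1-d}\sigma^2_{2^{-j}v}\Big)\les(t/v)^{d-1}\sigma_v^2\les(v/t)^{1/2}\sigma_t^2 .
\end{equation}
Hence
\[
|\langle g_{s,k},g_{t,k}\rangle|\les s^d\sigma_t\sigma_vv^{-d}+\sigma_s\sigma_t(v/t)^{1/4}\les\sigma_s\sigma_t\big((s/v)^{\delta/4}+(v/t)^{1/4}\big)
\]
for $s\le v\le t$. Take $v=\sqrt{st}$.

(iv) For any kernel $g$ of order $k$ we have $g\otimes_kg_{t,q}=\int_{tD}\langle g,e_y^{\otimes k}\rangle e_y^{\otimes(q-k)}dy$. So \eqref{L1} gives
\begin{equation}\label{full}
\|g\otimes_kg_{t,q}\|^2\les t^{2d-\delta}\sup_{y\in tD}|\langle g,e_y^{\otimes k}\rangle|^2 .
\end{equation}
Under (V1), take $g=g_{t,k}$ and use $|\langle g,e_y^{\otimes k}\rangle|\les w(t)\les\sigma_t^2t^{-d}$.

Under (V2), split $g_{t,k}$ as in (iii), with $v=t^{1-\delta/(4d)}$. By \eqref{low} and \eqref{full}, $\|g'\otimes_kg_{t,q}\|^2\les\sigma_t^4t^{-\delta/2}$. By \eqref{high}, $\|g''\otimes_kg_{t,q}\|^2\le\|g''\|^2\|g_{t,q}\|^2\les\sigma_t^4t^{-\delta/(8d)}$.
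\end{proof}

\begin{lemma}\label{four}
Assume Condition \ref{dec}, let $\psi$ be as in the proof of Theorem \ref{T3}, and let $Y=Y_t(\psi)$. Then $\sqrt{\Var\Gamma(Y,Y)}\les t^{d-\delta/8}\|\psi\|_*^2$.
\end{lemma}

\begin{proof}
Write $\cC_{ij}=\cC(x_i-x_j)$, and let $\Pi_l=\E\prod_{i=1}^4\psi^{(l)}(B_{x_i})$ for $l=1,2$. Then
\[
\E\|\MD Y\|^4=\int_{(tD)^4}\Pi_1\cC_{12}\cC_{34},\qquad\E\|\MD^2Y\otimes_1\MD^2Y\|^2=\int_{(tD)^4}\Pi_2\cC_{12}\cC_{23}\cC_{34}\cC_{41}.
\]
Let $\eta=\delta/(8d)$ and $n=m-2$, so that $\eta\delta n\ge4d$.

Suppose first that one point, say $x_1$, is at distance more than $t^\eta$ from the other three. We have $\psi^{(l)}=\sum_{q\ge n}c_qH_q$, and $\widetilde\psi=\sum_{q\geq n}c_qH_{q-n}$ satisfies $\|\widetilde\psi\|_2\le\|\psi\|_*$. Integrating by parts $n$ times,
\[
\Pi_l=\E\Big[\widetilde\psi(B_{x_1})\Big(\sum_{j=2}^4\cC_{1j}\partial_j\Big)^n\prod_{j=2}^4\psi^{(l)}(B_{x_j})\Big],
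\]
where $\partial_j$ differentiates the $j$-th factor. By H\"older's inequality, $|\Pi_l|\les t^{-4d}\|\psi\|_*^4$. So such configurations contribute $O(\|\psi\|_*^4)$ to both integrals.

In any other configuration, the four points split into two pairs, each of diameter at most $3t^\eta$, and we use $|\Pi_l|\le\|\psi\|_*^4$. These configurations have volume $O(t^{2d+2d\eta})$. Whatever the pairing, some factor of $\cC_{12}\cC_{23}\cC_{34}\cC_{41}$ joins the two pairs. By \eqref{L1},
\[
\E\|\MD Y\|^4\les t^{2d+2d\eta}\|\psi\|_*^4,\qquad\E\|\MD^2Y\otimes_1\MD^2Y\|^2\les t^{2d+2d\eta-\delta}\|\psi\|_*^4 .
\]
The lemma follows from \eqref{poinc}.
\end{proof}

\end{document}
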